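% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\topmatter
\title Sufficient enlargements of minimal volume:
a short proof
\endtitle
\rightheadtext{enlargements of minimal volume}

\abstract
{\bf Definition.} Let $X$ be a finite dimensional normed space. A
$0$-symmetric convex body $A\subset X$ is a {\it sufficient enlargement}
for $X$ if every Banach space that contains $X$ isometrically can be
projected onto $X$ so that the image of its unit ball lies in $A$.

M.I.Ostrovskii proved (Arch. Math. {\bf 71} (1998), 315--324) that the
only sufficient enlargements of minimal volume for $l_2^n$ are the cubes
circumscribed about the unit ball.

We derive this theorem from the equality case of Hadamard's inequality by
exchanging one vector of a basis. The same argument gives a short proof of
Ostrovskii's later theorem: a space with a non-parallelepipedal sufficient
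enlargement of minimal volume has a two-dimensional subspace whose unit
ball is an affinely regular hexagon.
\endabstract
\endtopmatter

\document

\head \S 1. Introduction \endhead

All spaces are real. We write $B(X)$ and $S(X)$ for the closed unit ball
and the unit sphere of a normed space $X$.

{\bf Convention.} An $n$-dimensional space $X$ and its dual are both
identified with $\Bbb R^n$, the duality being the standard inner product.
The symbols $|\cdot|$, $S^{n-1}$, $\det$ and $\operatorname{vol}$ have their
usual meaning in $\Bbb R^n$.

\definition{Definition 1} A compact convex set $A=-A$ with nonempty
interior in $X$ is a {\it sufficient enlargement} for $X$ if, whenever $X$
is a subspace of a Banach space $Y$, some linear projection $P$ of $Y$ onto
$X$ satisfies $P(B(Y))\subset A$.
\enddefinition

The notion goes back to Gr\"unbaum \cite{4} and was studied systematically
by Ostrovskii. Our subject is the final result of \cite{6}, Theorem 7: every
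sufficient enlargement of minimal volume for $l_2^n$ is a cube circumscribed
about $B(l_2^n)$.

We know of two earlier proofs. The one in \cite{6} is an induction on the
dimension. It uses a volume estimate of Gordon, Meyer and Pajor \cite{3},
Gr\"unbaum's averaging formula, the surface area measure, and a separate
theorem on prisms contained in sufficient enlargements. The second proof
obtains the result as a special case of \cite{9, Theorem 4}, which rests on
approximation by polyhedral spaces and a long stability argument.

The proof in \S 2 needs none of these results. Besides standard measure
theory and the Hahn--Banach theorem, it uses only Hadamard's inequality and
the three propositions proved below. In \S 3, which is not needed for the
euclidean case, we apply the same argument to an arbitrary norm.

The comparison of determinants on which the proof is based is not new. For
polyhedral spaces it appears in \cite{7}, \cite{8} and \cite{9, \S 3.1},
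and the resulting volume bound is implicit in \cite{3}. An exchange of rows
is used, again for polyhedral spaces, in \cite{10, \S 3}. For zonoids
generated by isotropic measures, the volume bound and its equality case are
known from the work of Ball \cite{2} and of Lutwak, Yang and Zhang \cite{5};
the latter also argue with bases chosen from the support of the measure.
Our contribution is to examine equality directly on a measure that
represents the projection. This makes both the induction of \cite{6} and
the stability argument of \cite{9} unnecessary.

{\bf Three standard facts.} Throughout, $X$ is an $n$-dimensional normed
space.

\proclaim{Proposition 1} \cite{4}. If $u_1,\dots,u_n\in B(X^*)$ are
linearly independent, then the parallelepiped
$\{x:\ |\langle x,u_j\rangle|\le 1,\ j=1,\dots,n\}$ is a sufficient
enlargement for $X$. Its volume is $2^n/|\det(u_1,\dots,u_n)|$.
\endproclaim

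\demo{Proof} Let $x_1,\dots,x_n$ be the basis biorthogonal to
$u_1,\dots,u_n$. Given $Y\supset X$, extend each $u_j$ to $g_j\in B(Y^*)$
and put $Py=\sum_j g_j(y)x_j$. The parallelepiped is $\sum_j[-x_j,x_j]$,
and both assertions follow. $\square$
\enddemo

\proclaim{Proposition 2} Let $A$ be a sufficient enlargement for $X$. There
is a finite positive Borel measure $\mu$ on $S(X^*)\times S^{n-1}$ such that
$$x=\int\langle x,u\rangle\, v\,d\mu(u,v)\qquad(x\in X)\tag 1$$
and $A$ contains the convex set
$$Z=\operatorname{cl}\Big\{\int\varphi(u,v)\,v\,d\mu(u,v):\
\varphi\text{ is Borel},\ |\varphi|\le 1\Big\}.$$
\endproclaim

\demo{Proof} Embed $X$ isometrically into $C=C(S(X^*))$ by
$x\mapsto\langle x,\cdot\rangle$, and take a projection $P:C\to X$ with
$P(B(C))\subset A$. By the Riesz and Radon--Nikodym theorems,
$Pf=\int f(u)w(u)\,d\nu(u)$ for a finite positive measure $\nu$ and a Borel
map $w:S(X^*)\to S^{n-1}$. Let $\mu$ be the image of $\nu$ under
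$u\mapsto(u,w(u))$. Then (1) says that $P$ fixes $X$. If $|\varphi|\le1$,
then $\varphi(u,w(u))$ is an $L_1(\nu)$-limit of functions from $B(C)$.
Since $A$ is closed, $Z\subset A$. $\square$
\enddemo

For $n$ pairs $(u_1,v_1),\dots,(u_n,v_n)$, let $U$ and $V$ be the matrices
with columns $u_j$ and $v_j$, respectively. The next proposition combines
Andr\'eief's form of the Cauchy--Binet identity \cite{1} with the easy half
of the formula for the volume of a zonoid (see \cite{11, \S 5.3},
\cite{12}).

\proclaim{Proposition 3} For $\mu$ and $Z$ as in Proposition 2,
$$\int\det U\det V\,d\mu^n=n!,\qquad
\int|\det V|\,d\mu^n\le\frac{n!}{2^n}\operatorname{vol}Z.\tag 2$$
\endproclaim

\demo{Proof} In coordinates, (1) reads
$\int u^{(a)}v^{(b)}d\mu=\delta_{ab}$. Expanding both determinants over
permutations, we find that the first integral equals
$$\sum_{\sigma,\tau}\operatorname{sgn}\sigma\,\operatorname{sgn}\tau
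\prod_{j=1}^n\delta_{\sigma(j)\tau(j)}=n!.$$

For the inequality, recall that
$$\operatorname{vol}\sum_k[-w_k,w_k]=2^n\sum_{k_1<\dots<k_n}
|\det(w_{k_1},\dots,w_{k_n})|.\tag 3$$
(Adding a segment $[-w,w]$ increases the volume by $2|w|$ times the volume
of the orthogonal projection onto $w^\perp$. By (3) in dimension $n-1$,
this increment is the sum of the terms involving $w$. So (3) follows by
induction.)

Partition $S^{n-1}$ into finitely many Borel sets $E_k$ of diameter at most
$\varepsilon$, and put $w_k=\int_{\{v\in E_k\}}v\,d\mu$. Then
$\sum_k[-w_k,w_k]\subset Z$. Let $\bar v$ be the function which on each set
$\{v\in E_k\}$ of positive measure equals the $\mu$-average of $v$ over that
set. By (3),
$$\operatorname{vol}Z\ge\frac{2^n}{n!}\int
|\det(\bar v_1,\dots,\bar v_n)|\,d\mu^n.$$
Since $|\bar v-v|\le\varepsilon$ almost everywhere, it remains to let
$\varepsilon\to0$. $\square$
\enddemo

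\head \S 2. Enlargements of minimal volume for euclidean spaces\endhead

The cubes circumscribed about $B(l_2^n)$ are the sets
$\{x:\ |\langle x,u_j\rangle|\le1,\ j=1,\dots,n\}$ with $u_1,\dots,u_n$
orthonormal. By Proposition 1 they are sufficient enlargements of volume
$2^n$. We show that every other sufficient enlargement has larger volume.

\proclaim{Theorem 1} Every sufficient enlargement $A$ for $l_2^n$ satisfies
$\operatorname{vol}A\ge2^n$, with equality only if $A$ is a cube
circumscribed about $B(l_2^n)$. Thus these cubes are exactly the sufficient
enlargements of minimal volume for $l_2^n$.
\endproclaim

\demo{Proof} Take $\mu$ from Proposition 2, and let $\Sigma$ be its support.
Hadamard's inequality says that $|\det U|\le1$ for unit vectors
$u_1,\dots,u_n$, with equality only if they are orthonormal. Hence, by (2),
$$n!=\int\det U\det V\,d\mu^n\le\int|\det V|\,d\mu^n\le
\frac{n!}{2^n}\operatorname{vol}A,$$
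that is, $\operatorname{vol}A\ge2^n$.

Suppose that $\operatorname{vol}A=2^n$. The continuous nonnegative function
$|\det V|-\det U\det V$ then has integral zero, so it vanishes on
$\Sigma^n$, the support of $\mu^n$. Therefore, for any $n$ pairs
$(u_j,v_j)\in\Sigma$,
$$v_1,\dots,v_n\text{ is a basis}\quad\Longrightarrow\quad
u_1,\dots,u_n\text{ is an orthonormal basis}.\tag 4$$

By (1), the second components of the pairs in $\Sigma$ span $\Bbb R^n$. Fix
pairs $(u_j,v_j)\in\Sigma$ such that $v_1,\dots,v_n$ is a basis, and let
$Q$ be the circumscribed cube determined by $u_1,\dots,u_n$.

Let $(u,v)\in\Sigma$ be arbitrary. Since $v\ne0$, we can exchange some
$v_j$ for $v$ and still have a basis. By (4), the unit vector $u$ is
orthogonal to every $u_i$ with $i\ne j$. So $u=\pm u_j$.

Consequently, if $x\in Q$, then $|\langle x,u\rangle|\le1$ on $\Sigma$, and
(1) shows that $x\in Z\subset A$. Thus $Q\subset A$. These two convex bodies
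have the same volume, so $A=Q$. $\square$
\enddemo

\head \S 3. Enlargements of minimal volume for other spaces\endhead

For a general norm, the bound in Hadamard's inequality is replaced by
$$\Delta=\max\{|\det(u_1,\dots,u_n)|:\ u_1,\dots,u_n\in B(X^*)\}.$$
The argument of \S 2 now yields two more known results. Part (a) below is
\cite{6, Theorem 6}, where it is deduced from \cite{3}. Part (b) is
\cite{9, Theorem 4}; the calculation that identifies the hexagon follows the
polyhedral case in \cite{10, \S 3}.

\proclaim{Theorem 2} Let $X$ be an $n$-dimensional normed space.

(a) The minimal volume of a sufficient enlargement for $X$ is $2^n/\Delta$,
and it is attained by a parallelepiped.

(b) If it is also attained by a set $A$ which is not a parallelepiped, then
$X$ has a two-dimensional subspace whose unit ball is an affinely regular
hexagon.
\endproclaim

\demo{Proof} Proposition 1 gives a parallelepiped of volume $2^n/\Delta$
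which is a sufficient enlargement. For any sufficient enlargement $A$, with
$\mu$, $Z$ and $\Sigma=\operatorname{supp}\mu$ as before, (2) gives
$$n!\le\Delta\int|\det V|\,d\mu^n\le
\Delta\frac{n!}{2^n}\operatorname{vol}Z\le
\Delta\frac{n!}{2^n}\operatorname{vol}A.$$
This proves (a).

In (b) all these inequalities are equalities. So $A=Z$ and, as in the proof
of (4), for any $n$ pairs from $\Sigma$,
$$\det V\ne0\quad\Longrightarrow\quad|\det U|=\Delta.\tag 5$$
Fix pairs $(u_j,v_j)\in\Sigma$ such that $v_1,\dots,v_n$ is a basis, and let
$x_1,\dots,x_n$ be biorthogonal to $u_1,\dots,u_n$.

If every $(u,v)\in\Sigma$ had $v\in\{\pm v_1,\dots,\pm v_n\}$, then $Z$ would
be the parallelepiped $\sum_j\mu\{v=\pm v_j\}\,[-v_j,v_j]$. Hence for some
$(u,v)\in\Sigma$ the vector $v$ has two nonzero coordinates in the basis
$v_1,\dots,v_n$, say the first two. Either of $v_1,v_2$ can be exchanged for
$v$. By (5) and Cramer's rule, $b_1=\langle x_1,u\rangle$ and
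$b_2=\langle x_2,u\rangle$ are equal to $\pm1$.

Put $p=b_1x_1$ and $q=b_2x_2$. For $f\in B(X^*)$, expansion in the basis
$u_1,\dots,u_n$ gives
$$\align
|\det(f,u_2,u_3,\dots,u_n)|&=\Delta|\langle p,f\rangle|,\\
|\det(u_1,f,u_3,\dots,u_n)|&=\Delta|\langle q,f\rangle|,\\
|\det(u,f,u_3,\dots,u_n)|&=\Delta|\langle p-q,f\rangle|.
\endalign$$
The left-hand sides are at most $\Delta$, so $p$, $q$ and $p-q$ belong to
$B(X)$. On the other hand, evaluating $u_1$, $u_2$ and $u$ at $sp+tq$ we get
$$\|sp+tq\|\ge\max\{|s|,|t|,|s+t|\}.$$
Thus the unit ball of $\operatorname{lin}\{p,q\}$ is contained in the hexagon
with vertices $\pm p$, $\pm q$, $\pm(p-q)$ and contains these vertices. It
therefore coincides with this affinely regular hexagon. $\square$
\enddemo

\remark{Remark} Since $|\det(u_1,\dots,u_n)|=\Delta$, the set
$\sum_j[-x_j,x_j]$ has the least volume among parallelepipeds containing
$B(X)$. So the proof also gives the necessity part of the characterization
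in \cite{10, Theorem 3.1}. We do not reprove its sufficiency part, or the
description of enlargements of minimal volume by totally unimodular matrices
in \cite{9, Theorem 3}.
\endremark

\Refs
\widestnumber\key{12}

\ref\key 1
\by C.Andr\'eief
\paper Note sur une relation entre les int\'egrales d\'efinies des produits
des fonctions
\jour M\'em. Soc. Sci. Phys. Nat. Bordeaux (3)
\vol 2
\yr 1886
\pages 1--14
\endref

\ref\key 2
\by K.Ball
\paper Shadows of convex bodies
\jour Trans. Amer. Math. Soc.
\vol 327
\yr 1991
\pages 891--901
\endref

\ref\key 3
\by Y.Gordon, M.Meyer and A.Pajor
\paper Ratios of volumes and factorization through $l_\infty$
\jour Illinois J. Math.
\vol 40
\yr 1996
\pages 91--107
\endref

\ref\key 4
\by B.Gr\"unbaum
\paper Projection constants
\jour Trans. Amer. Math. Soc.
\vol 95
\yr 1960
\pages 451--465
\endref

\ref\key 5
\by E.Lutwak, D.Yang and G.Zhang
\paper Volume inequalities for subspaces of $L_p$
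\jour J. Differential Geom.
\vol 68
\yr 2004
\pages 159--184
\endref

\ref\key 6
\by M.I.Ostrovskii
\paper Projections in normed linear spaces and sufficient enlargements
\jour Arch. Math.
\vol 71
\yr 1998
\pages 315--324
\finalinfo arXiv:math/0203085
\endref

\ref\key 7
\by M.I.Ostrovskii
\paper Minimal-volume shadows of cubes
\jour J. Funct. Anal.
\vol 176
\yr 2000
\pages 317--330
\endref

\ref\key 8
\by M.I.Ostrovskii
\paper Minimal-volume projections of cubes and totally unimodular matrices
\jour Linear Algebra Appl.
\vol 364
\yr 2003
\pages 91--103
\endref

\ref\key 9
\by M.I.Ostrovskii
\paper Sufficient enlargements of minimal volume for finite dimensional
normed linear spaces
\jour J. Funct. Anal.
\vol 255
\yr 2008
\pages 589--619
\finalinfo Numbering as in arXiv:0811.1701
\endref

\ref\key 10
\by M.I.Ostrovskii
\paper Auerbach bases and minimal volume sufficient enlargements
\jour Canad. Math. Bull.
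\yr 2011
\finalinfo Numbering as in arXiv:1103.0997
\endref

\ref\key 11
\by R.Schneider
\book Convex Bodies: the Brunn--Minkowski Theory
\publ Cambridge University Press
\publaddr Cambridge
\yr 1993
\endref

\ref\key 12
\by R.A.Vitale
\paper Expected absolute random determinants and zonoids
\jour Ann. Appl. Probab.
\vol 1
\yr 1991
\pages 293--300
\endref

\endRefs
\enddocument
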